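\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Sp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Stability and non-monotonicity for Dirac-Coulomb operators]{The lowest Dirac-Coulomb eigenvalue:\\ sharp stability and failure of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

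\begin{document}

\begin{abstract}
Among non-negative measures $\mu$ of mass $\nu\leq1$, the lowest eigenvalue of the Dirac operator $-i\alpha\cdot\nabla+\beta-\mu\ast|x|^{-1}$ is smallest for a point charge. This was conjectured by Esteban, Lewin and S\'er\'e, and recently proved by Ammari and Qiu. We show that the excess over the minimum is bounded above and below by multiples of an explicit distance from $\mu$ to the point charges. This distance is a truncated moment of order $2\sqrt{1-\nu^2}$ when $\nu<1$, and it is logarithmic when $\nu=1$. As a consequence, a contraction of $\mu$ can increase the excess by at most a constant factor. Esteban, Lewin and S\'er\'e also conjectured that it cannot increase it at all. We disprove this for every $\nu\in(\sqrt3/2,1]$, by showing that the electron is sensitive to the relative chirality of two nested groups of nuclei.

\medskip
\noindent\textbf{Keywords:} Dirac operators, eigenvalue optimization, quantitative stability, Birman-Schwinger principle, united-atom limit, chirality
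\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground state energy of a non-relativistic electron attracted by a charge distribution $\mu\geq0$ is the lowest eigenvalue of $-\Delta/2-\mu\ast|x|^{-1}$. It is concave in $\mu$, so a point charge minimizes it at fixed mass. Lieb~\cite{Lieb}, following work with Simon~\cite{LS}, proved much more: this energy does not increase when $\mu$ is pushed forward by any contraction of $\R^3$. The same is true for the kinetic energy $\sqrt{1-\Delta}$, by a theorem of Daubechies and Lieb~\cite{DL}.

This article is about the corresponding questions for the lowest eigenvalue $\lambda_1(\mu)$, in the gap $(-1,1)$, of the Dirac operator
$$D_0-V_\mu,\qquad D_0=-i\alpha\cdot\nabla+\beta,\qquad V_\mu=\mu\ast\frac1{|x|}.$$
Esteban, Lewin and S\'er\'e~\cite{ELS2} studied the minimization of $\lambda_1(\mu)$ at fixed mass $\nu$. For $\nu$ below a critical value, they proved that minimizing sequences are tight up to translations, that a minimizer exists, and that it is carried by a compact set of measure zero. Extending a question about two nuclei raised in~\cite{Klaus,BH}, they conjectured that
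\begin{equation}\label{eq:conc}
\lambda_1(\mu)\geq\gamma:=\sqrt{1-\nu^2}\qquad\text{whenever }\mu(\R^3)=\nu\leq1.
\end{equation}
Ammari and Qiu~\cite{AQ} have now proved~\eqref{eq:conc}, with equality only for point charges.

Our first goal is to determine the size of the difference in~\eqref{eq:conc} for every $\mu$. Theorem~\ref{thm:stab} gives, for $0<\nu<1$, the \textbf{two-sided estimate}
\begin{equation}\label{eq:intro}
\boxed{\lambda_1(\mu)-\gamma\;\asymp\;\inf_{b\in\R^3}\int_{\R^3}\min\big(1,|a-b|\big)^{2\gamma}\,d\mu(a)}
\end{equation}
with constants depending only on $\nu$. It also contains a logarithmic counterpart at the critical mass $\nu=1$. This is a quantitative form, of optimal order, of the tightness in~\cite{ELS2} and of the uniqueness in~\cite{AQ}. The exponent $2\gamma$ is familiar in physics from the finite-size correction for a spherical nucleus~\cite{Shabaev}. Our proof of the lower bound takes as its input the two-center resolvent estimate of~\cite{AQ}, to which we add a coercive remainder.

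The right side of~\eqref{eq:intro} does not increase under contractions. Hence Lieb's theorem holds for the excess $\lambda_1(\mu)-\gamma$, up to a constant factor. The exact statement
\begin{equation}\label{eq:mono}
\boxed{\lambda_1(f_*\mu)\overset{?}{\leq}\lambda_1(\mu)\quad\text{for every contraction }f:\R^3\to\R^3}
\end{equation}
for $\mu(\R^3)\leq1$ is Conjecture~3 in~\cite{ELS3}. It contains~\eqref{eq:conc} as the case of a constant map. Our second result, Theorem~\ref{thm:counter}, is that \textbf{\eqref{eq:mono} is false for every mass $\nu\in(\sqrt3/2,1]$}.

The reason is again the exponent $2\gamma$. Surround a heavy nucleus with three light ones, and place three more light nuclei at a distance smaller by a factor $d\ll1$. Now replace the inner group by its mirror image. All mutual distances change by a relative amount $O(d)$, so~\eqref{eq:mono} would force the energy to change by $O(d)$. However, near the center the mass is negligible and the electron splits into two chiralities. The outer group populates them unequally, and the inner group shifts their energies unequally. The reflection therefore changes the energy by an amount of order $d^{2\gamma}$. This is much larger than $d$ when $\gamma<1/2$, that is, when $\nu>\sqrt3/2$.

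Section~\ref{sec:results} collects the known facts that we use and states our results. The two theorems are proved in Sections~\ref{sec:stab} and~\ref{sec:counter}.

\section{Main results}\label{sec:results}

\subsection{Known properties of Dirac-Coulomb operators}

We write $p=-i\nabla$ and use the standard representation
$$\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \alpha_k=\begin{pmatrix}0&\sigma_k\\\sigma_k&0\end{pmatrix}.$$
For $a,b\in\R^3$ and $0\leq\lambda<1$ we set
$$V_a=\frac1{|x-a|},\quad R_\lambda=(D_0-\lambda)^{-1},\quad \kappa=\sqrt{1-\lambda^2},\quad T_{ab}=\sqrt{V_a}\,R_\lambda\sqrt{V_b}.$$
Kato's inequality $V_a\leq\frac\pi2|p|$ shows that $T_{ab}$ is bounded. We need its sharp bound, due to Ammari and Qiu~\cite[Thm.~1.3]{AQ} for $a\neq b$ and to Cassano, Pizzichillo and Vega~\cite{CPV} for $a=b$:
\begin{equation}\label{eq:AQ}
\norm{T_{ab}}\leq\frac1\kappa\qquad\text{for all }a,b\in\R^3,\ 0\leq\lambda<1.
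\end{equation}
Inequality~\eqref{eq:conc} and its equality case are~\cite[Cor.~1.2]{AQ}.

Let $\mu\geq0$ have mass $\nu\in(0,1]$. If $\mu$ is a unit point charge, then $\lambda_1(\mu)=0$. In all other cases, $D_0-V_\mu$ denotes the self-adjoint extension with domain in $H^{1/2}(\R^3,\C^4)$ constructed in~\cite{ELS1}. By~\eqref{eq:conc}, no eigenvalue is lost at $-1$ when the potential is switched on, so $\lambda_1(\mu)<1$ is the first min-max level of~\cite{ELS1}. It is non-increasing in $V_\mu$. Moreover, $\lambda_1(\mu)\leq\lambda$ as soon as
\begin{equation}\label{eq:q}
q_\lambda(\phi):=\int_{\R^3}\frac{|\sigma\cdot\nabla\phi|^2}{1+\lambda+V_\mu}+\int_{\R^3}(1-\lambda-V_\mu)|\phi|^2\leq0
\end{equation}
for some non-zero $\phi\in H^1(\R^3,\C^2)$. The Birman-Schwinger principle of~\cite{ELS1,ELS2} takes the form
\begin{equation}\label{eq:BS}
\lambda<\lambda_1(\mu)\iff\max\Spec\big(\sqrt{V_\mu}\,R_\lambda\sqrt{V_\mu}\big)<1.
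\end{equation}

We finally fix some notation for partial waves~\cite{Thaller}. We write $x=r\omega$ with $r=e^t$ and $\omega\in S^2$, and a dot stands for $\partial_t$. On $L^2(S^2,\C^2)$, let $\cK=1+\sigma\cdot(x\times p)$ and $J=i\sigma\cdot\omega$. The spectrum of $\cK$ is $\mathbb Z\setminus\{0\}$, and
\begin{equation}\label{eq:polar}
J^2=-1,\qquad J\cK=-\cK J,\qquad \sigma\cdot p\,\frac{y}{r}=-\frac{J}{r^2}\,(\dot y-\cK y).
\end{equation}
For $n\geq1$, we call $Q_n$ and $P_n$ the projections onto $\ker(\cK-n)$ and $\ker(|\cK|-n)$. For $0<\nu<1$, the ground states of $D_0-\nu/r$ are the functions $e^{-\nu r}\Theta_u$, where
\begin{equation}\label{eq:Theta}
\Theta_u=r^{\gamma-1}\begin{pmatrix}u\\ \frac{\nu}{1+\gamma}Ju\end{pmatrix},\qquad u\in\C^2.
\end{equation}

\subsection{Sharp stability of the point charge}

For a measure $\mu\geq0$ of mass $\nu$, define
\begin{align*}
\cD_\nu(\mu)&:=\inf_{b\in\R^3}\int_{\R^3}\min\big(1,|a-b|\big)^{2\gamma}\,d\mu(a)&&\text{if }\nu<1,\\
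\cD_1(\mu)&:=\inf_{b\in\R^3}\inf\Big\{\eps>0\ :\ \mu\big(\{a:|a-b|>e^{-1/\eps}\}\big)\leq\eps^2\Big\}&&\text{if }\nu=1.
\end{align*}
These numbers lie in $[0,1]$ and vanish only for point charges.

\begin{thm}[Sharp stability]\label{thm:stab}
For every $0<\nu\leq1$ there is a constant $C_\nu$ such that
\begin{equation}\label{eq:stab}
\boxed{\frac1{C_\nu}\,\cD_\nu(\mu)\leq\lambda_1(\mu)-\sqrt{1-\nu^2}\leq C_\nu\,\cD_\nu(\mu)}
\end{equation}
for all non-negative Borel measures $\mu$ with $\mu(\R^3)=\nu$.
\end{thm}

In particular, every minimizing sequence converges tightly to $\nu\delta_0$ after translations, also when $\nu=1$. As in the work of Bianchi and Egnell on the Sobolev inequality~\cite{BE}, one step of the proof uses compactness, so $C_\nu$ is not explicit.

From now on, a contraction is a $1$-Lipschitz map from $\R^3$ to itself.

\begin{cor}[Contractions and the united-atom limit]
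Let $\mu\geq0$ have mass $\nu\in(0,1]$.

\smallskip\noindent$(i)$ For every contraction $f$ we have $\lambda_1(f_*\mu)-\gamma\leq C_\nu^2\,(\lambda_1(\mu)-\gamma)$.

\smallskip\noindent$(ii)$ Assume that $\mu$ has compact support and is not a point charge. Let $\mu_s$ be its image under $x\mapsto sx$. As $s\to0^+$, the difference $\lambda_1(\mu_s)-\gamma$ is of exact order $s^{2\gamma}$ if $\nu<1$, and of exact order $1/|\log s|$ if $\nu=1$.
\end{cor}

\begin{proof}
Replacing $b$ by $f(b)$ shows that $\cD_\nu(f_*\mu)\leq\cD_\nu(\mu)$, which gives $(i)$. In $(ii)$, the measure $\mu$ is carried by a ball, and there are $r_0,m_0>0$ such that it has mass at least $m_0$ outside every closed ball of radius $r_0$. These two facts bound $\cD_\nu(\mu_s)$ above and below by the stated orders.
\end{proof}

\subsection{Failure of monotonicity}

The constant in $(i)$ cannot be replaced by $1$ in the strongly relativistic regime.

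\begin{thm}[A contraction can raise the eigenvalue]\label{thm:counter}
Let $\sqrt3/2<\nu\leq1$. There exist a measure $\mu\geq0$ of mass $\nu$ and a contraction $f$ such that
$$\boxed{\lambda_1(f_*\mu)>\lambda_1(\mu).}$$
The measure $\mu$ consists of at most seven point charges if $\nu<1$, and at most eight if $\nu=1$.
\end{thm}

The eigenvalue is continuous in the positions of the nuclei~\cite{ELS1}, so $f$ can also be chosen with Lipschitz constant less than $1$.

We do not know whether~\eqref{eq:mono} holds for $\nu\leq\sqrt3/2$. Our examples need chiral configurations, so they say nothing about two nuclei or about dilations. The concavity of $\mu\mapsto\lambda_1(\mu)$, mentioned in~\cite{ELS2}, is not settled here either.

\section{Stability of the point charge}\label{sec:stab}

In this section $0\leq\lambda\leq\lambda_0:=(1+\gamma)/2$, and $c,C>0$ denote constants that depend only on $\nu$. For $\Psi\in H^{1/2}(\R^3,\C^4)$ we set
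$$\norm{\Psi}_a^2=\int_{\R^3}V_a|\Psi|^2,\qquad \Phi_b=\kappa R_\lambda V_b\Psi,\qquad Z_b=\Psi-\Phi_b,$$
and we introduce the two-center deficit
$$\Delta_{ab}=\norm{\Psi}_a^2+\norm{\Psi}_b^2-2\kappa\Re\pscal{V_a\Psi,R_\lambda V_b\Psi}=\norm{Z_b}_a^2+\norm{\Psi}_b^2-\norm{\Phi_b}_a^2.$$
It is symmetric in $a$ and $b$. By~\eqref{eq:AQ} we have $\norm{\Phi_b}_a\leq\norm{\Psi}_b$, hence
\begin{equation}\label{eq:Z}
\Delta_{ab}\geq\max\big(\norm{Z_b}_a^2,\norm{Z_a}_b^2\big).
\end{equation}
For an eigenfunction $\Psi$, integrating $\Delta_{ab}\geq0$ against $\mu\otimes\mu$ gives $\kappa\leq\nu$. This is in essence how~\eqref{eq:conc} is derived in~\cite{AQ}. Our starting point is that, by~\eqref{eq:Z}, a small deficit forces $\Psi$ to almost solve two different one-center equations at once.

\subsection{Coercivity of the deficit}

We first show that the diagonal deficit controls a scalar radial profile. Given $b$, let
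$$N(t)=e^t\norm{\Psi(b+e^t\,\cdot)}_{L^2(S^2)},\qquad\text{so that}\qquad\norm{\Psi}_b^2=\int_\R N^2\,dt.$$
Let $A=\partial_t+\kappa e^t-\lambda$, with its maximal domain in $L^2(\R)$. Truncating with $\zeta(t/n)$ for a fixed cutoff function $\zeta$, and then mollifying, one sees that $C_c^\infty(\R)$ is a core for $A$ and for $A^*$.

\begin{lemma}[One center]\label{lem:one}
There are non-negative functions $y,\eta\in L^2(\R)$ such that
$$y\leq C(N+\eta),\qquad N\leq C(y+\eta),\qquad \norm{Ay}_{L^2}^2+\norm{\eta}_{L^2}^2\leq C\Delta_{bb}.$$
\end{lemma}

\begin{proof}
We take $b=0$ and keep track of the remainder in the Hardy inequality of~\cite{CPV}. Let first $\Phi=r^{-1}(F,JG)\in C_c^\infty(\R^3\setminus\{0\},\C^4)$, and set
$$X=\dot F+(1+\lambda)rG,\qquad Y=\dot G+(1-\lambda)rF.$$
By~\eqref{eq:polar}, with norms taken in $L^2(\R\times S^2)$,
\begin{align*}
\int_{\R^3}r|(D_0-\lambda)\Phi|^2&=\norm{X-\cK F}^2+\norm{Y+\cK G}^2\\
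&=\norm{X-\lambda\cK F}^2+\norm{Y-\lambda\cK G}^2+\kappa^2\norm{\cK(F,G)}^2.
\end{align*}
The second equality holds because $(1-\lambda)\Re\pscal{X,\cK F}$ and $(1+\lambda)\Re\pscal{Y,\cK G}$ are both equal to $\kappa^2\Re\pscal{rF,\cK G}$. For $U_\pm=\sqrt{1-\lambda}\,F\pm\sqrt{1+\lambda}\,G$ we have
$$(\partial_t\pm\kappa r-\lambda\cK)U_\pm=\sqrt{1-\lambda}\,(X-\lambda\cK F)\pm\sqrt{1+\lambda}\,(Y-\lambda\cK G).$$
On the range of $P_1$ we have $\cK=\pm1$, and for any signs $s,s'$,
$$\norm{(\partial_t+s\kappa r-s'\lambda)v}^2=\int|\dot v|^2+\big((\kappa r-ss'\lambda)^2-s\kappa r\big)|v|^2\geq\norm{Av}^2.$$
With $U=(P_1U_+,P_1U_-)$ we conclude that
\begin{equation}\label{eq:Hardy}
\int_{\R^3}r|(D_0-\lambda)\Phi|^2-\kappa^2\norm{\Phi}_0^2\geq\frac14\norm{AU}^2+3\kappa^2\norm{(1-P_1)(F,G)}^2.
\end{equation}
The same truncation and mollification as above extend~\eqref{eq:Hardy} to every $\Phi$ for which both terms on the left are finite.

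We apply this to $\Phi=\Phi_0$. The left side is then $\kappa^2(\Delta_{00}-\norm{Z_0}_0^2)$. Define
$$y(t)=\norm{U(t)}_{L^2(S^2)},\qquad \eta(t)=\norm{(1-P_1)(F,G)(t)}_{L^2(S^2)}+e^t\norm{Z_0(e^t\cdot)}_{L^2(S^2)}.$$
We have $|Ay|\leq\norm{AU}_{L^2(S^2)}$ almost everywhere. Moreover, $y$ is comparable to $\norm{P_1(F,G)}_{L^2(S^2)}$, which differs from $N$ by at most $\eta$. The lemma follows.
\end{proof}

Next we show that the off-diagonal deficit controls $\Psi$ at distances up to $|a-b|$ from the two centers. Let
$$h_{ab}=\int_{\R^3}\left(\frac{|a-b|}{|x-a|+|x-b|}\right)^2(V_a+V_b)\,|\Psi|^2\,dx.$$
The fraction lies between $|V_a-V_b|/(V_a+V_b)$ and $1$, and it is at least $1/3$ when $|x-b|<|a-b|$. Using Kato's inequality, we obtain
\begin{equation}\label{eq:h}
\norm{(V_a-V_b)\Psi}_{H^{-1/2}}^2\leq\pi h_{ab},\qquad \int_{|x-b|<|a-b|}V_b|\Psi|^2\leq9h_{ab}.
\end{equation}

\begin{lemma}[Two centers]\label{lem:two}
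For all $a,b\in\R^3$ and $\Psi\in H^{1/2}(\R^3,\C^4)$,
$$\Delta_{bb}+h_{ab}\leq C\Delta_{ab}.$$
\end{lemma}

\begin{proof}
Expanding the definition gives
$$\Delta_{aa}+\Delta_{bb}=2\Delta_{ab}-2\kappa\pscal{(V_a-V_b)\Psi,R_\lambda(V_a-V_b)\Psi}.$$
Since $\Delta_{aa}\geq0$, it follows from~\eqref{eq:h} that
\begin{equation}\label{eq:diag}
\Delta_{bb}\leq2\Delta_{ab}+Ch_{ab}.
\end{equation}
It remains to prove $h_{ab}\leq C\Delta_{ab}$ when $d:=|a-b|>0$.

\medskip\noindent$\bullet$ \textit{Step 1. Distant centers.}
Split $\sqrt{V_a}$ into its restriction to the ball $B_{d/4}(a)$ and a remainder bounded by $2d^{-1/2}$, and do the same for $b$. The kernel of $R_\lambda$ is $O(e^{-\kappa|x-x'|})$ at large distances. The term involving both balls therefore has Hilbert-Schmidt norm $O(d^2e^{-\kappa d/2})$. The other terms are $O(d^{-1/2})$ by Kato's inequality. Thus
\begin{equation}\label{eq:far}
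\norm{T_{ab}}\longrightarrow0\quad\text{as }|a-b|\to\infty,
\end{equation}
locally uniformly in $\lambda\in[0,1)$. For $d$ larger than some $d_1$, we obtain
$$2\Delta_{ab}\geq\norm{\Psi}_a^2+\norm{\Psi}_b^2\geq h_{ab}.$$

\medskip\noindent$\bullet$ \textit{Step 2. Local compactness.}
Suppose that the bound fails for $d\leq d_1$. Then there is a sequence of data $(\lambda,a,b,\Psi)$, whose index we omit, with $h_{ab}=1$ and $\Delta_{ab}\to0$. We replace $\Psi$ by $d\,\Psi(b+d\,\cdot)$ and rotate, so that $b=0$ and $a$ is a fixed unit vector. The quantities $h_{ab}$, $\Delta_{ab}$, $\Delta_{bb}$ are unchanged, provided that $D_0-\lambda$ is replaced by $D'=\alpha\cdot p+d(\beta-\lambda)$. In Lemma~\ref{lem:one}, $A$ becomes $\partial_t+\kappa de^t-\lambda$.

The sequence $\Psi$ is bounded in $L^2_{\rm loc}$ since $h_{ab}=1$. By~\eqref{eq:Z}, $Z_a$ and $Z_b$ tend to $0$ in $L^2_{\rm loc}$. Hence
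$$\kappa(V_a-V_b)\Psi=D'(Z_b-Z_a)\longrightarrow0$$
in the sense of distributions. As $V_a\neq V_b$ almost everywhere, $\Psi\rightharpoonup0$ weakly in $L^2_{\rm loc}$.

The equation $D'\Phi_a=\kappa V_a\Psi$ shows that $\Phi_a=\Psi-Z_a$ is bounded in $H^1_{\rm loc}(\R^3\setminus\{a\})$. It therefore tends to $0$ in $L^4_{\rm loc}(\R^3\setminus\{a\})$. If $\Omega$ is a bounded subset of the half-space $\{V_a\leq V_b\}$, we deduce that
$$\int_\Omega(V_a+V_b)|\Psi|^2\leq4\norm{V_b}_{L^2(\Omega)}\norm{\Phi_a}_{L^4(\Omega)}^2+4\norm{Z_a}_b^2\longrightarrow0.$$
The same holds in the other half-space, after exchanging $a$ and $b$. Thus the contribution of any fixed ball to $h_{ab}$ tends to $0$.

\medskip\noindent$\bullet$ \textit{Step 3. No loss at infinity.}
By~\eqref{eq:diag}, $\Delta_{bb}$ is bounded. The functions $Ay$ and $\eta$ of Lemma~\ref{lem:one} are thus bounded in $L^2$. Since $\int_0^1N^2\leq Ch_{ab}$, there is $t_0\in[0,1]$ with $y(t_0)\leq C$. From $\dot y\leq\lambda_0y+|Ay|$ we get $y(t)^2\leq Cte^{2\lambda_0t}$ for $t\geq1$. For $T\geq1$, the contribution of $\{|x|>e^T\}$ to $h_{ab}$ is therefore at most
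$$C\int_T^\infty e^{-2t}N^2\,dt\leq C\int_T^\infty te^{-2(1-\lambda_0)t}\,dt+Ce^{-2T}.$$
This is less than $1/2$ for $T$ large, uniformly along the sequence. Together with Step~2, this contradicts $h_{ab}=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

We may assume that $\mu$ is not a point charge. Both $\cD_\nu(\mu)$ and $\lambda_1(\mu)-\gamma$ are at most $1$. It is thus enough to prove the lower bound when $\lambda_1(\mu)-\gamma$ is small, and the upper bound when $\cD_\nu(\mu)$ is small.

\medskip\noindent$\bullet$ \textit{Step 1. Reduction of the lower bound to one dimension.}
Let $\lambda=\lambda_1(\mu)\in(\gamma,\lambda_0]$, let $\Psi$ be a corresponding eigenfunction, and put
$$\delta=\nu-\kappa=\frac{\lambda^2-\gamma^2}{\nu+\kappa}.$$
Since $R_\lambda V_\mu\Psi=\Psi$, we have
$$\iint\Delta_{ab}\,d\mu(a)\,d\mu(b)=2\delta\int\norm{\Psi}_b^2\,d\mu(b).$$
Hence there is a point $b$ with $\int\Delta_{ab}\,d\mu(a)\leq2\delta\norm{\Psi}_b^2$. We normalize $\norm{\Psi}_b=1$ and define the non-increasing function
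$$m(t)=\mu\big(\{a:|a-b|>e^t\}\big)\leq1.$$
Integrating Lemma~\ref{lem:two} in $a$ and using~\eqref{eq:h} gives $\Delta_{bb}+\int mN^2\leq C\delta$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:1D}
\int_\R|Ay|^2+\int_\R m\,y^2\leq C\delta,
\end{equation}
and $1\leq C\norm{y}_{L^2}^2+C\delta$. As $\delta$ is small, $\norm{y}_{L^2}\geq c$. After multiplying $y$ by a constant, we may assume that $\norm{y}_{L^2}=1$ in~\eqref{eq:1D}.

\medskip\noindent$\bullet$ \textit{Step 2. Lower bound for $\nu<1$.}
Here $\lambda\geq\gamma>0$. The kernel of $A$ is spanned by the normalized function $y_0$ proportional to $e^{\lambda t-\kappa e^t}$, and
$$AA^*=-\partial_t^2+(\kappa e^t-\lambda)^2+\kappa e^t\geq c.$$
Thus $A^*A\geq c$ on the orthogonal complement of $y_0$. By~\eqref{eq:1D}, the component of $y$ in this complement has squared norm at most $C\delta$. Using~\eqref{eq:1D} again, we find
$$C\delta\geq\int_\R m\,y_0^2\geq c\int\min\big(1,|a-b|\big)^{2\lambda}\,d\mu(a).$$
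Let $\eps=\lambda-\gamma$, so that $\delta\leq C\eps$. Distinguishing whether $s^{2\gamma}\leq\eps$ or not, we have $s^{2\gamma}\leq\eps+\eps^{-\eps/\gamma}s^{2\lambda}$ for $0\leq s\leq1$. Since $\eps^{-\eps}$ is bounded, $\cD_\nu(\mu)\leq C\eps$.

\medskip\noindent$\bullet$ \textit{Step 3. Lower bound for $\nu=1$.}
Now $\delta\leq\lambda^2$. For every $t$,
$$\frac{y(t)^2}2+\kappa\int_{-\infty}^te^sy^2\,ds=\int_{-\infty}^t\big(y\,Ay+\lambda y^2\big)\,ds\leq C\lambda.$$
Therefore $\int_{-T}^\infty y^2\leq C\lambda(T+1)$ for $T\geq0$. This is at most $1/2$ for $T=c/\lambda$, if $c$ and $\lambda$ are small. Then~\eqref{eq:1D} gives $m(-c/\lambda)\leq C\lambda^2$. Hence $m(-1/\eps)\leq\eps^2$ when $\eps$ is a large enough multiple of $\lambda$, and so $\cD_1(\mu)\leq C\lambda$.

\medskip\noindent$\bullet$ \textit{Step 4. Upper bound for $\nu<1$.}
After a translation, we may assume that $I:=\int\min(1,|a|)^{2\gamma}d\mu(a)\leq2\cD_\nu(\mu)$. Define $\lambda$ by $\kappa=\nu-MI$, where $M$ will be a large constant. For $I$ small we have $\gamma\leq\lambda\leq\gamma+CMI\leq\lambda_0$.

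Let $\Psi$ be a ground state of $D_0-\kappa V_0$ with $\norm{\Psi}_0=1$. Its density is radial and bounded by $Cr^{2\lambda-2}$. Scaling gives $h_{a0}\leq C|a|^{2\lambda}$, the integral being convergent because $0<\lambda<1$. Also $h_{a0}\leq2$ by Newton's theorem. Thus $\int h_{a0}\,d\mu(a)\leq CI$. Write
$$W=V_\mu-\kappa V_0=MI\,V_0+\int(V_a-V_0)\,d\mu(a).$$
Newton's theorem and~\eqref{eq:h} give $\pscal{\Psi,(V_0-V_a)\Psi}\leq9h_{a0}$. From $\kappa R_\lambda V_0\Psi=\Psi$ and the first inequality in~\eqref{eq:h}, we obtain
\begin{align*}
\pscal{V_\mu\Psi,R_\lambda V_\mu\Psi}-\pscal{\Psi,V_\mu\Psi}&=\pscal{\Psi,W\Psi}+\pscal{W\Psi,R_\lambda W\Psi}\\
&\geq MI-CI-CM^2I^2.
\end{align*}
This is positive for $M=2C$ and $I$ small. By~\eqref{eq:BS}, $\lambda_1(\mu)\leq\lambda$, as required.

\medskip\noindent$\bullet$ \textit{Step 5. Upper bound for $\nu=1$.}
Let $\eps=1/T\leq1/2$ satisfy $\mu(\{|a|>e^{-T}\})\leq\eps^2$, after a translation. Then $V_\mu\geq W:=(1-\eps^2)/(r+e^{-T})$. For $t\geq-T$ we have
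$$rW\geq\frac38,\qquad 0\leq1-rW\leq\eps^2+e^{-T-t}.$$
We test~\eqref{eq:q} with
$$\phi=\zeta(t)\frac{e^{-r}}r\,u,\qquad \zeta(t)=\min\big(1,\eps(t+T)_+\big),\qquad 4\pi|u|^2=1.$$
With the potential $1/r$ in place of $V_\mu$, the value of $q_0(\phi)$ would be
$$\int_\R\left(\frac{e^{-2r}\dot\zeta^2}{1+r}-\frac{d}{dt}\big(e^{-2r}\zeta^2\big)\right)dt\leq\eps.$$
Since $|\sigma\cdot\nabla\phi|\leq(1+1/r)(\zeta+\dot\zeta)r^{-1}e^{-r}|u|$, replacing $1/r$ by $W$ adds at most
$$C\int_{-T}^\infty\big(\eps^2+e^{-T-t}\big)\big(\zeta^2+\dot\zeta^2\big)e^{-2r}\,dt\leq C\eps.$$
The form is non-increasing in the potential, so
$$q_\lambda(\phi)\leq q_0(\phi)-\lambda\norm{\phi}_{L^2}^2\leq C\eps-c\lambda.$$
This shows that $\lambda_1(\mu)\leq C\eps$ and completes the proof of Theorem~\ref{thm:stab}.\qed

\section{Failure of monotonicity}\label{sec:counter}

We fix $\nu\in(\sqrt3/2,1)$, so that $0<\gamma<1/2$. The case $\nu=1$ is deduced at the very end. For $a=(a_1,\dots,a_6)\in(\R^3)^6$ and $z\in[0,z_0]^6$, we consider the measure of mass $\nu$
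$$\mu_{z,a}=\nu\delta_0+\sum_{i=1}^6z_i(\delta_{a_i}-\delta_0),$$
where $z_0<\nu/6$ is a small constant depending only on $\nu$.

We first shrink the whole configuration. This removes the mass of the electron and leaves a power series in $z$. We then show that its coefficient of order six detects chirality, in a way that is incompatible with~\eqref{eq:mono}.

\subsection{The united-atom limit}

It is known that $\|\sqrt{V_0}(\alpha\cdot p)^{-1}\sqrt{V_0}\|=1$, see~\cite{Kato,ELS2}. Hence the massless operator $\alpha\cdot p-\nu V_0$ has a bounded inverse $\cR:\dot H^{-1/2}\to\dot H^{1/2}$.

Call a real potential $W$ admissible if $|W|^{1/2}$ is bounded from $\dot H^{1/2}$ to $L^2$ and $\int|W|r^{2\gamma-2}<\infty$. Real functions in $C_c^\infty(\R^3\setminus\{0\})$ are admissible. So is $V_b-V_0$, because $0<2\gamma<1$ implies
\begin{equation}\label{eq:adm}
\int_{\R^3}|V_b-V_0|\,r^{2\gamma-2}\,dx=C|b|^{2\gamma}<\infty.
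\end{equation}
For admissible potentials we define
$$S_k(W_1,\dots,W_k)=\sum_u\pscal{\Theta_u,W_1\cR W_2\cdots\cR W_k\Theta_u}.$$
Here $\Theta_u$ is given by~\eqref{eq:Theta}, and $u$ runs over two constant spinors that are orthonormal in $L^2(S^2,\C^2)$.

Let $W=\sum_iz_i(V_{a_i}-V_0)$. For $z_0$ small, Kato's inequality gives $\||W|^{1/2}\cR|W|^{1/2}\|\leq1/2$ for all $a$. By~\eqref{eq:adm}, the series
\begin{equation}\label{eq:series}
\cS(z,a):=\sum_{k\geq1}S_k(W,\dots,W)\quad\text{satisfies}\quad|S_k(W,\dots,W)|\leq\frac{C}{2^k}\max_i|a_i|^{2\gamma}.
\end{equation}
Its $k$th term is a homogeneous polynomial of degree $k$ in $z$.

\begin{lemma}[Leading correction]\label{lem:UA}
There is $c_\nu>0$ such that, for $z_0$ small enough and for fixed $z$ and $a$,
$$\lambda_1(\mu_{z,sa})=\gamma-c_\nu s^{2\gamma}\cS(z,a)+o(s^{2\gamma})\qquad\text{as }s\to0^+.$$
\end{lemma}

\begin{proof}
Let $H=D_0-\nu V_0$, let $P$ be the projection onto its two-dimensional ground state space, and put $W_s=s^{-1}W(\cdot/s)$. By Theorem~\ref{thm:stab}, $\lambda:=\lambda_1(\mu_{z,sa})\to\gamma$.

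By~\eqref{eq:AQ} at zero energy, $H$ is an isomorphism from $H^{1/2}$ onto $H^{-1/2}$. On the range of $1-P$ we have
$$(H-\lambda)^{-1}=H^{-1}+\lambda H^{-2}+\lambda^2H^{-1}(H-\lambda)^{-1}H^{-1}.$$
Thus $B=(H-\lambda)^{-1}(1-P)$ is bounded from $H^{-1/2}$ to $H^{1/2}$, uniformly for $\lambda$ near $\gamma$. For $z_0$ small, $BW_s$ has norm at most $1/2$ on $H^{1/2}$.

An eigenfunction of $H-W_s$ with eigenvalue $\lambda$ satisfies $\Psi=P\Psi+BW_s\Psi$, so $P$ is injective on the eigenspace. This eigenspace has even dimension by time-reversal symmetry, hence $P$ maps it onto the range of $P$. For each $u$ there is therefore an eigenfunction $\Psi=\Psi_u+\Xi$ with $\Psi_u=e^{-\nu r}\Theta_u$ and $P\Xi=0$. By~\eqref{eq:adm},
$$\norm{\Xi}_{H^{1/2}}\leq C\norm{W_s\Psi_u}_{H^{-1/2}}=O(s^\gamma).$$
The rescaled function $\Xi_s=s^{1-\gamma}\Xi(s\,\cdot)$ is thus bounded in $\dot H^{1/2}$. With $\Theta^s=e^{-\nu sr}\Theta_u$, it solves
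$$\big(\alpha\cdot p-\nu V_0+s(\beta-\lambda)\big)\Xi_s=W(\Theta^s+\Xi_s)-s(\gamma-\lambda)\Theta^s.$$
Any weak limit $\Xi_0$ satisfies $\Xi_0=\cR W(\Theta_u+\Xi_0)$. Hence $\Xi_s\rightharpoonup\sum_{k\geq1}(\cR W)^k\Theta_u$.

Finally, testing the eigenvalue equation against $\Psi_u$ gives
$$(\gamma-\lambda)\norm{\Psi_u}_{L^2}^2=s^{2\gamma}\pscal{\Theta^s,W(\Theta^s+\Xi_s)}.$$
Since $|W|^{1/2}\Theta^s\to|W|^{1/2}\Theta_u$ in $L^2$, we can pass to the limit in the scalar product. Summing over $u$ gives the result.
\end{proof}

\subsection{A chiral term of order six}

The coefficient of $z_1\cdots z_6$ in $\cS(z,a)$ is $\Sigma(V_{a_1}-V_0,\dots,V_{a_6}-V_0)$, where
$$\Sigma(W_1,\dots,W_6):=\sum_{\pi\in\mathfrak S_6}S_6(W_{\pi(1)},\dots,W_{\pi(6)}).$$
We evaluate this multilinear form on potentials that involve only finitely many partial waves.

\begin{lemma}[Chiral interaction]\label{lem:chiral}
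There exist real functions $W_1,\dots,W_6$ in $C_c^\infty(\R^3\setminus\{0\})$, with $W_1$ odd and $W_2,W_3$ even, and a number $c_*\neq0$, such that
$$\Sigma(W_1^d,W_2^d,W_3^d,W_4,W_5,W_6)=c_*d^{2\gamma}+o(d^{2\gamma})\qquad\text{as }d\to0^+,$$
where $W_i^d=d^{-1}W_i(\cdot/d)$.
\end{lemma}

\begin{proof}
We take $W_i=r^{-1}f_i(t)w_i(\omega)$, with the spherical harmonics
$$w_1=w_4=\omega_3,\qquad w_2=w_5=\omega_1\omega_2,\qquad w_3=w_6=\omega_1^2-\omega_2^2.$$
The functions $f_1,\dots,f_6\in C_c^\infty(\R)$ will be supported in disjoint intervals, ordered from left to right. Replacing $W_i$ by $W_i^d$ translates $f_i$ by $\log d$.

\medskip\noindent$\bullet$ \textit{Step 1. The Green function.}
The unitary map
$$(\phi,\chi)\longmapsto2^{-1/2}\big(\phi+\chi,\ (\phi-\chi)(-\,\cdot)\big)$$
transforms $\alpha\cdot p$ into $\sigma\cdot p\oplus\sigma\cdot p$, and $W$ into $W\oplus W(-\,\cdot)$. It sends $\Theta_u$ to two copies of $2^{-1/2}r^{\gamma-1}y_u$, where $y_u=(1+\frac\nu{1+\gamma}J)u$. Exactly two of the $W_i$ are odd, so the two copies contribute equally. We may therefore compute $\Sigma$ with $\sigma\cdot p$ in place of $\alpha\cdot p$, and $r^{\gamma-1}y_u$ in place of $\Theta_u$.

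By~\eqref{eq:polar}, the equation $(\sigma\cdot p-\nu/r)(y/r)=g/r^2$ reads
$$\dot y-(\cK+\nu J)y=Jg.$$
We identify $\operatorname{Ran}P_n$ with $\C^2\otimes\operatorname{Ran}Q_n$ through $v+Jv'\leftrightarrow(v,v')$. Then
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\cK+\nu J=\begin{pmatrix}n&-\nu\\\nu&-n\end{pmatrix}.$$
The last matrix has eigenvalues $\pm\gamma_n$ and eigenvectors $\xi_n^\pm$, where
$$\gamma_n=\sqrt{n^2-\nu^2},\qquad\xi_n^+=\binom1{\tau_n},\qquad\xi_n^-=\binom{\tau_n}1,\qquad\tau_n=\frac\nu{n+\gamma_n}.$$
In particular $\gamma_1=\gamma$ and $y_u=\xi_1^+\otimes u$. The solution that decays at both ends is $y=\cG\ast g$, where, on $\operatorname{Ran}P_n$,
\begin{equation}\label{eq:Green}
\cG(t)=e^{-\gamma_n|t|}\begin{cases}\Gamma_n&\text{for }t<0,\\\Gamma_n^*&\text{for }t>0,\end{cases}\qquad\Gamma_n=\frac{|\xi_n^+\rangle\langle\xi_n^-|}{1-\tau_n^2}.
\end{equation}
Indeed, $\Gamma_n^*-\Gamma_n=J$. If $g$ is smooth, compactly supported and has finitely many partial waves, then $|y|\leq Ce^{-\gamma|t|}$. Thus $\psi=y/r$ belongs to $L^3$, satisfies $\sqrt{V_0}\psi\in L^2$, and solves the equation across the origin. It follows that $\psi\in\dot H^{1/2}$, so $\cG$ represents $\cR$.

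We have obtained $\Sigma=\int_{\R^6}k(t)\prod_if_i(t_i)\,dt$, where
\begin{multline*}
k(t)=\sum_{\pi,u}e^{\gamma(t_{\pi(1)}+t_{\pi(6)})}\big\langle y_u,\;w_{\pi(1)}\,\cG(t_{\pi(1)}-t_{\pi(2)})\,w_{\pi(2)}\cdots\\
\cdots\cG(t_{\pi(5)}-t_{\pi(6)})\,w_{\pi(6)}\,y_u\big\rangle.
\end{multline*}

\medskip\noindent$\bullet$ \textit{Step 2. Expansion in paths.}
Let $t_1<\dots<t_6$, and insert $1=\sum_nP_n$ next to each $\cG$. A term of the resulting sum corresponds to a path
$$+\infty\to t_{\pi(1)}\to\dots\to t_{\pi(6)}\to+\infty$$
whose seven legs carry labels $n\geq1$. The first and last legs have label $1$. Multiplication by $w_i$ changes the label by at most $2$, so the sum is finite.

For $1\leq j\leq5$, let $L_j$ be the multiset of labels of the legs that cross $(t_j,t_{j+1})$. Its cardinality is even and at least $2$. By~\eqref{eq:Green}, the term is a constant times
\begin{equation}\label{eq:exp}
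e^{2\gamma t_6}\prod_{j=1}^5e^{-\theta_j(t_{j+1}-t_j)},\qquad\theta_j=\sum_{n\in L_j}\gamma_n\geq2\gamma.
\end{equation}
Translating $t_1,t_2,t_3$ by $\log d$ multiplies it by $d^{\theta_3}$.

Let $k_0$ be the sum of the terms with $\theta_3=2\gamma$. The expansion in the lemma then holds with $c_*=\int k_0\prod_if_i$. If $k_0\not\equiv0$, we obtain $c_*\neq0$ by concentrating the $f_i$ near a suitable point. Distinct exponentials are linearly independent. It therefore suffices to show that~\eqref{eq:exp} has a non-zero total coefficient for
\begin{equation}\label{eq:rates}
\theta_1=\theta_4=\gamma_1+\gamma_2,\qquad\theta_2=\theta_5=2\gamma_1+\gamma_2+\gamma_3,\qquad\theta_3=2\gamma_1.
\end{equation}

\medskip\noindent$\bullet$ \textit{Step 3. Only four paths have the rates~\eqref{eq:rates}.}
The sequence $\gamma_n$ is strictly concave, and $\gamma_{n+1}-\gamma_n>1>2\gamma_1$. When we pass a point $t_j$ from left to right, either two legs begin, or two legs end, or one leg is replaced by another.

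Clearly $L_3=\{1,1\}$. The multisets $L_1$ and $L_4$ have at most four elements, and $4\gamma_1<\gamma_1+\gamma_2$. Hence $L_1=L_4=\{1,2\}$.

At $t_2$ and at $t_5$, the rate increases by $\gamma_1+\gamma_3$. Replacing one leg would increase it by at most $\gamma_3-\gamma_1$, so two legs must begin there. Their labels are $1$ and $3$, because $2\gamma_2>\gamma_1+\gamma_3$.

It follows that the legs with labels $2$ and $3$ meet at $t_3$, and again at $t_6$. The only remaining choices are which of the two legs in $L_3$ ends at $t_4$, and the orientation of the path. We are left with the orderings
$$(1,3,2,4,6,5)\qquad\text{and}\qquad(2,3,1,4,6,5)$$
and their reverses, with all labels determined. Their total coefficient is
\begin{equation}\label{eq:coef}
2\Re\sum_u\pscal{y_u,(O+O^*)\,\Gamma_1\,O\,y_u},\qquad O=P_1w_1\Gamma_2P_2\,w_3\,\Gamma_3^*P_3w_2P_1.
\end{equation}

\medskip\noindent$\bullet$ \textit{Step 4. The coefficient is positive.}
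Multiplication by a spherical harmonic $w$ of degree $\ell$ commutes with $J$. The functions in $\operatorname{Ran}Q_n$ have parity $(-1)^{n-1}$, and $J$ reverses parity. Therefore
$$P_nwP_{n'}=\begin{cases}1\otimes Q_nwQ_{n'}&\text{if $\ell+n+n'$ is even,}\\J\otimes Q_nJ^{-1}wQ_{n'}&\text{if $\ell+n+n'$ is odd.}\end{cases}$$
In $O$, only the middle factor $w_3$ is of the second type. Since $\xi_2^-\cdot J\xi_3^-=\tau_3-\tau_2$, we find $O=\rho\,|\xi_2^+\rangle\langle\xi_3^+|\otimes M$, with
$$\rho=\frac{\tau_3-\tau_2}{(1-\tau_2^2)(1-\tau_3^2)}\neq0,\qquad M=Q_1w_1Q_2J^{-1}w_3Q_3w_2Q_1.$$
Thus~\eqref{eq:coef} equals
$$\frac{\rho^2}{1-\tau_1^2}\,(1+\tau_1\tau_2)(1+\tau_1\tau_3)^2(\tau_1+\tau_2)\,\tr\big((M+M^*)^2\big).$$
It remains to check that $M+M^*\neq0$. For $w$ of degree $\ell$ and a constant spinor $u$,
$$Q_{\ell+1}(wu)=\frac{(\ell+1)w-i\sigma\cdot(\omega\times\nabla w)}{2\ell+1}\,u.$$
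The vectors $X_j=\omega\times\nabla w_j$ are orthogonal to $\omega$, so only the product of three Pauli matrices contributes to the following trace:
\begin{align*}
\tr M&=\frac1{60\pi}\int_{S^2}w_3\,\tr\big[(2w_1+i\sigma\cdot X_1)(-i\sigma\cdot\omega)(3w_2-i\sigma\cdot X_2)\big]\\
&=-\frac1{30\pi}\int_{S^2}w_3\;\omega\cdot(\nabla w_1\times\nabla w_2)=\frac1{30\pi}\int_{S^2}w_3^2>0.
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $\nu\in(\sqrt3/2,1)$, and assume that~\eqref{eq:mono} holds for all the measures $\mu_{z,a}$. Take $W_1,\dots,W_6$ as in Lemma~\ref{lem:chiral}, with supports in $\{1/L\leq|x|\leq L\}$. Below, constants may depend on these functions.

\medskip\noindent$\bullet$ \textit{Step 1. Reflection of the inner nuclei.}
For $1/L\leq|a_i|\leq L$ and $d$ small, let
$$a^\pm=(\pm da_1,\pm da_2,\pm da_3,a_4,a_5,a_6),\qquad\vartheta=\frac{1-L^2d}{1+L^2d}.$$
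The configurations $(0,a^+)$ and $(0,a^-)$ have the same mutual distances, except for the pairs $i\leq3<j$. For those pairs, the ratio of the two distances lies in $[\vartheta,1/\vartheta]$. The map $0\mapsto0$, $sa_i^\pm\mapsto\vartheta sa_i^\mp$ is thus $1$-Lipschitz. By Kirszbraun's theorem it extends to a contraction of $\R^3$, and our assumption gives
$$\lambda_1(\mu_{z,\vartheta sa^\mp})\leq\lambda_1(\mu_{z,sa^\pm})\qquad\text{for all }s>0.$$
Letting $s\to0$ in Lemma~\ref{lem:UA}, we obtain $\vartheta^{2\gamma}\cS(z,a^\mp)\geq\cS(z,a^\pm)$. By~\eqref{eq:series}, this implies
\begin{equation}\label{eq:Od}
|\cS(z,a^+)-\cS(z,a^-)|\leq Cd,
\end{equation}
uniformly in $z\in[0,z_0]^6$ and in the points $a_i$.

\medskip\noindent$\bullet$ \textit{Step 2. Extraction of the sixth-order coefficient.}
Truncate the series $\cS(z,a^+)-\cS(z,a^-)$ at degree $n\geq6$. By~\eqref{eq:series} and~\eqref{eq:Od}, the resulting polynomial is bounded by $C(d+2^{-n})$ on $[0,z_0]^6$.

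Markov's inequality states that $\sup|q'|\leq2n^2z_0^{-1}\sup|q|$ on $[0,z_0]$, for every polynomial $q$ of degree at most $n$. We apply it once in each variable, with $n=\lceil\log_2(1/d)\rceil$. This bounds the coefficient of $z_1\cdots z_6$:
$$\Big|\Sigma\big((V_{a_i^+}-V_0)_{i=1}^6\big)-\Sigma\big((V_{a_i^-}-V_0)_{i=1}^6\big)\Big|\leq Cd\,|\log d|^{12}.$$

We now integrate each $a_i$ in turn against $\varrho_i=-\Delta W_i/(4\pi)$. Fubini's theorem applies by~\eqref{eq:adm} and Kato's inequality. Since $\int\varrho_i=0$,
$$\int(V_{\pm db}-V_0)\,\varrho_i(b)\,db=W_i^d(\pm\,\cdot),\qquad\int(V_b-V_0)\,\varrho_i(b)\,db=W_i.$$
As $W_1$ is odd and $W_2,W_3$ are even, the two terms add up and we arrive at
$$2\,\big|\Sigma(W_1^d,W_2^d,W_3^d,W_4,W_5,W_6)\big|\leq Cd\,|\log d|^{12}.$$
This contradicts Lemma~\ref{lem:chiral}, because $2\gamma<1$. The theorem is proved for $\nu<1$.

\medskip\noindent$\bullet$ \textit{Step 3. The critical mass.}
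Take the measures $\mu$ and $\mu'=f_*\mu$ just obtained for $\nu=9/10$, and fix $\lambda$ with $\lambda_1(\mu)<\lambda<\lambda_1(\mu')$. The measure $\mu'$ has an atom of mass at least $9/70>1/10$, so we also have $\lambda<\lambda_1(\delta_b/10)$.

Let $U_1=V_{\mu'}$ and $U_2=V_b/10$. The Birman-Schwinger operator of $\mu'+\delta_b/10$ has the same non-zero spectrum as the block operator $(\sqrt{U_i}R_\lambda\sqrt{U_j})_{i,j=1,2}$. By~\eqref{eq:BS}, the diagonal blocks are bounded above by a constant less than $1$, independent of $b$. By~\eqref{eq:far}, the off-diagonal blocks tend to $0$ as $|b|\to\infty$. For $|b|$ large, \eqref{eq:BS} therefore gives
$$\lambda_1\big(\mu'+\tfrac1{10}\delta_b\big)>\lambda>\lambda_1(\mu)\geq\lambda_1\big(\mu+\tfrac1{10}\delta_{2b}\big).$$
The map that equals $f$ on the support of $\mu$ and sends $2b$ to $b$ is $1$-Lipschitz for $|b|$ large. It extends to a contraction of $\R^3$, which completes the proof of Theorem~\ref{thm:counter}.\qed

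\end{document}
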